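\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\simplex}{\triangle}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\less}{\trianglelefteq}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\underline{#1}}

\title{Simple hypergraphic polytopes, minimal separators, and amalgams of nestohedra}
\author{Claude}
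\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki determined which interval hypergraphs have a simple hypergraphic polytope, and asked how hard it is to decide simplicity in general.
We characterize simple hypergraphic polytopes for all hypergraphs, by one condition on minimal separators and one on neighborhoods.
These conditions can be tested in polynomial time, whereas the problem becomes coNP-complete once negatives of simplices are allowed as summands.
We also show that the hypergraphs with a simple polytope are those obtained by gluing building sets, that a non-simple hypergraphic polytope always has a non-simple face which is $3$-dimensional or the zonotope of a cycle, and that flag simple hypergraphic polytopes satisfy Gal's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

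\para{Hypergraphic polytopes.}
Let $V$ be a set of $n$ nodes. A \defn{hypergraph} $\HH$ on $V$ is a set of non-empty subsets of $V$, and its \defn{hypergraphic polytope} is
\[
\simplex_\HH := \sum_{H\in\HH}\simplex_H \subset \R^V, \qquad\text{where } \simplex_H := \operatorname{conv}\{e_h \mid h\in H\}.
\]
Singletons only contribute a translation, so we assume that $\HH$ contains all of them.
This paper determines when $\simplex_\HH$ is a simple polytope.

The answer was known for three main families.
If $\HH$ is a \defn{building set}, meaning that the union of two intersecting hyperedges is a hyperedge, then $\simplex_\HH$ is a \defn{nestohedron} and is simple~\cite{FS,Pos}.
If $\HH$ is a graph, then $\simplex_\HH$ is simple exactly when all blocks of this graph are cliques~\cite[Rem.~6.2]{Kim}, \cite[Prop.~5.2]{PRW}.
If all hyperedges are intervals of $[n]$, then simplicity is characterized by two conditions on pairs of intervals. This is the main theorem of Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki~\cite[Thm.~3.1]{BGPPST}, which extends a sufficient condition from~\cite{CF}.

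For an arbitrary hypergraph, the criterion of~\cite[Thm.~3.2]{BBM} requires inspecting all acyclic orientations. (See~\cite{FW} for a vertex-by-vertex criterion in the related setting of blowups of monomial ideals.)
Two necessary conditions are given in~\cite[Sect.~3.4]{BGPPST}. They are not sufficient, and that paper leaves open both the existence of an elementary characterization and the complexity of the decision problem.

\para{Simple hypergraphic polytopes.}
Let $G$ be the graph on $V$ in which two distinct nodes are adjacent when some hyperedge contains both, and let $N(v)$ be the set of neighbors of $v$ in $G$. Note that $v\notin N(v)$.
A set $J\subseteq V$ is \defn{saturated} if any two of its nodes lie in a common hyperedge \emph{contained in}~$J$.
A \defn{minimal separator} of $G$ is a set which, for some pair of nodes, is inclusion minimal among the sets separating them.
Our main result is the following.

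\begin{theoremA}[Theorem~\ref{thm:main}]\label{thmA}
For any hypergraph $\HH$, the polytope $\simplex_\HH$ is simple if and only if
\begin{enumerate}[(i)]
\item every minimal separator of $G$ is saturated, and
\item $I\cup J$ is saturated whenever $I,J\in\HH$ intersect and $I\cup J\subseteq N(v)$ for some node $v$.
\end{enumerate}
\end{theoremA}

The three results recalled above are special cases (Example~\ref{exm:main} and Section~\ref{subsec:intervals}).
For interval hypergraphs, we also deduce that the number of simple ones on $[n]$ is $\exp(2n\log n+O(n))$. The upper bound in~\cite[Sect.~3.3]{BGPPST} was $2^{\binom n2}$.

\para{Amalgams and obstructions.}
The proof gives a construction of all the hypergraphs of Theorem~\ref{thmA}. It uses \defn{amalgamation}, which glues two hypergraphs along a saturated set that every connected set must contain in order to cross from one to the other (Definition~\ref{def:amalgam}).
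We also identify the faces responsible for non-simplicity.

\begin{theoremA}[Theorems~\ref{thm:main} and~\ref{thm:faces}]\label{thmB}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\simplex_\HH$ is simple,
\item $\HH$ is obtained by successive amalgamations from hypergraphs whose non-empty saturated sets form a building set,
\item all $3$-dimensional faces of $\simplex_\HH$ are simple, and no face is combinatorially equivalent to the graphical zonotope of a cycle of length at least $5$.
\end{enumerate}
\end{theoremA}

\para{Complexity.}
Theorem~\ref{thmA} solves the complexity problem of~\cite[Sect.~3.4]{BGPPST}.
One would like such a criterion for all \defn{deformed permutahedra}, the polytopes whose normal fan coarsens the braid fan. We show that this is impossible, unless $\mathrm P=\mathrm{NP}$, already for sums of simplices and negatives of simplices.

\begin{theoremA}[Propositions~\ref{prop:algo} and~\ref{prop:hard}]\label{thmC}
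For a hypergraph $\HH$ with $n$ nodes and $m$ hyperedges, the simplicity of $\simplex_\HH$ can be decided in time $O(m^3n^2)$.
For two hypergraphs $\HH$ and $\KK$, deciding the simplicity of $\simplex_\HH+(-\simplex_\KK)$ is coNP-complete.
\end{theoremA}

\para{Truncations.}
A simple polytope is \defn{flag} if any family of pairwise intersecting facets has a common point.
Gal~\cite{Gal} conjectured that flag simple polytopes have non-negative $\gamma$-vectors.
Volodin~\cite{Vol} proved this for flag nestohedra by showing that they are \defn{$2$-truncated cubes}: up to combinatorial equivalence, they arise from a cube by successive truncations of faces of codimension~$2$.
Theorem~\ref{thmA} lets us extend his method.

\begin{theoremA}[Theorem~\ref{thm:trunc}]\label{thmD}
Up to combinatorial equivalence, every simple hypergraphic polytope arises from a product of simplices by successive face truncations. The flag ones are $2$-truncated cubes, and thus satisfy Gal's conjecture.
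\end{theoremA}

Section~\ref{sec:rooted} is independent of the rest. It gives a short proof that nestohedra are recognized by their vertex posets, as asked in~\cite[Question~8.3]{PRW}. The interval case is proved in~\cite{BGPPST}, whose authors announce a proof of the general case, so we claim no priority for this statement.

\section{Preliminaries}

\subsection{Connected and saturated sets}

We write $W-v$ for $W\ssm\{v\}$, and $123$ for $\{1,2,3\}$. Singletons are omitted in examples.
For $W\subseteq V$, let $\HH[W]:=\{H\in\HH\mid H\subseteq W\}$.
Let $G_W$ be the graph on $W$ in which two distinct nodes are adjacent when a hyperedge of $\HH[W]$ contains both, and let $N_W(v)$ be the set of neighbors of $v$ in $G_W$.
Thus $G=G_V$. Beware that $G_W$ can have fewer edges than the subgraph of $G$ induced by $W$.

The \defn{components} of $W$ are those of $G_W$, and $W$ is \defn{connected} if $G_W$ is.
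The set $W$ is saturated exactly when $G_W$ is complete. The empty set counts as saturated.
The \defn{saturation} $\overline\HH\supseteq\HH$ is the hypergraph of all non-empty saturated sets, and $\HH$ is \defn{saturated} if $\HH=\overline\HH$.
These notions appear in~\cite{PPP} and~\cite[Sect.~3.4]{BGPPST}.
The hypergraphs $\HH$ and $\overline\HH$ have the same graphs $G_W$. Moreover, $\overline\HH$ is a building set if and only if all connected sets are saturated.

\subsection{Separators and chordal graphs}\label{subsec:chordal}

For $X\subseteq V$, we call \defn{sides} of $X$ the connected components of the subgraph of $G$ induced by $V\ssm X$.
For a side $D$, let $N(D)$ be the set of nodes of $X$ with a neighbor in $D$. The side is \defn{full} if $N(D)=X$.
The minimal separators are the sets with at least two full sides.

Hyperedges are cliques of $G$, so a hyperedge meeting a side $D$ is contained in $D\cup N(D)$. In particular, $D\cup N(D)$ is connected.
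Similarly, if a node $u\ne v$ is not in $N(v)$, then all hyperedges containing $u$ avoid $v$, so all edges of $G$ at $u$ are edges of $G_{V-v}$.

A graph is \defn{chordal} if it has no induced cycle of length at least $4$. We use the following classical facts, see~\cite{Dirac,BP}.
\begin{itemize}
\item A graph is chordal if and only if its minimal separators are cliques.
\item A connected chordal graph has at most $n$ maximal cliques, and they can be arranged in a \defn{clique tree}, where the cliques containing any given node form a subtree. Its minimal separators are the intersections of adjacent cliques of this tree.
\item One can test chordality and compute a clique tree in time $O(n^2)$.
\end{itemize}

\subsection{Vertex posets}\label{subsec:posets}

Let $P\subset\R^V$ be a deformed permutahedron and $\sigma$ a linear order on $V$.
All the linear functionals $x\in\R^V$ whose coordinates strictly increase along $\sigma$ are minimized at the same vertex of $P$.
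The inner normal cone of this vertex is $\{x\mid x_i\le x_j \text{ for } i\less_\sigma j\}$, for a poset $\less_\sigma$ called its \defn{vertex poset}, of which $\sigma$ is a linear extension.
The edges at this vertex have directions $e_j-e_i$, where $j$ covers $i$.
Hence $P$ is simple if and only if the Hasse diagrams of all the posets $\less_\sigma$ are forests~\cite[Cor.~3.6]{PRW}.

For $P=\simplex_\HH$, the poset $\less_\sigma$ is generated by the relations $a\less_\sigma h$, where $h\in H\in\HH$ and $a$ is the first node of $H$ in $\sigma$, see~\cite{BBM}.
The first node of a saturated set is then below all its other nodes, so $\simplex_\HH$ and $\simplex_{\overline\HH}$ have the same normal fan.

Our starting point is the following criterion. It still quantifies over all subsets of $V$. The idea of placing two nodes consecutively to make them incomparable comes from~\cite[Sect.~3.1]{BGPPST}.

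\begin{lemma}\label{lem:local}
The polytope $\simplex_\HH$ is simple if and only if $N_W(v)\cap C$ is saturated for every $W\subseteq V$, every $v\in W$, and every component $C$ of $W-v$.
\end{lemma}

\begin{proof}
Fix $\sigma$, a node $v$, and the final segment $W$ of $\sigma$ starting at $v$.
The hyperedges whose first node lies in $W-v$ are those of $\HH[W-v]$. Hence the Hasse diagram of $\less_\sigma$ on $W-v$ has the same components as $G_{W-v}$.
The Hasse diagram on $W$ is obtained by joining $v$ to the minimal elements of $N_W(v)$.
So the whole Hasse diagram is a forest if and only if, for each $v$ and each component $C$ of $W-v$, the set $M:=N_W(v)\cap C$ has at most one minimal element.
This holds when all these sets $M$ are saturated.

Conversely, suppose that for some $W,v,C$, two nodes $a,b$ of $M=N_W(v)\cap C$ lie in no common hyperedge contained in $M$.
Let $\sigma$ list $V\ssm W$, then $v$, then $(W-v)\ssm M$, then $a$, then $b$, then the rest of $M$.
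As $a$ and $b$ are consecutive, $a\less_\sigma b$ would require a hyperedge containing $b$ with first node $a$, and this hyperedge would be contained in $M$.
So $a$ and $b$ are both minimal in $M$, and $\simplex_\HH$ is not simple.
\end{proof}

\begin{corollary}\label{coro:local}
If $\simplex_\HH$ is simple, then so is $\simplex_{\HH[W]}$ for all $W\subseteq V$. If $\overline\HH$ is a building set, then $\simplex_\HH$ is simple.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, if $N_W(v)\cap C\neq\varnothing$, then $C\cup\{v\}$ and $C$ are connected, hence saturated. So $N_W(v)\cap C=C$ is saturated.
\end{proof}

\section{Simple hypergraphic polytopes}

In this section we prove Theorems~\ref{thmA} and~\ref{thmB}. We first define the gluing operation.

\begin{definition}\label{def:amalgam}
Let $V_1,V_2$ be proper subsets of $V$ with $V_1\cup V_2=V$, and let $X:=V_1\cap V_2$.
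We say that $\HH$ is the \defn{amalgam} of $\HH[V_1]$ and $\HH[V_2]$ if
\begin{itemize}
\item every hyperedge is contained in $V_1$ or in $V_2$,
\item $X$ is saturated, and
\item every connected set which is contained in neither $V_1$ nor $V_2$ contains $X$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The following are equivalent for any hypergraph $\HH$:
\begin{enumerate}[(1)]
\item $\simplex_\HH$ is simple,
\item $\HH$ satisfies the two conditions:
\begin{enumerate}[(i)]
\item every minimal separator of $G$ is saturated,
\item $I\cup J$ is saturated whenever $I,J\in\HH$ intersect and $I\cup J\subseteq N(v)$ for some node $v$,
\end{enumerate}
\item $\HH$ is obtained by successive amalgamations from hypergraphs whose saturations are building sets.
\end{enumerate}
\end{theorem}

We prove (1)$\Rightarrow$(2) in Section~\ref{subsec:necessity}, and (2)$\Rightarrow$(3)$\Rightarrow$(1) in Section~\ref{subsec:sufficiency}.

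\begin{example}\label{exm:main}
For a building set, $G$ is a disjoint union of cliques, and both conditions are trivial.
For a graph, the saturated sets are the cliques. Then (i) says that the graph is chordal, and (ii) that it has no induced $K_4$ minus an edge. Together they say that all blocks are cliques.
\end{example}

\begin{example}
The hypergraph $\{123,234\}$ violates only (i), at the separator $23$.
The hypergraph $\{123,234,23,12,24\}$ violates only (ii), with $I=12$, $J=24$ and $v=3$.
The saturated hypergraph $\{12,123,124,125\}$ satisfies both conditions. It is neither a building set nor a graph, and no relabeling makes it an interval hypergraph.
\end{example}

\subsection{Necessity}\label{subsec:necessity}

In this subsection, $\simplex_\HH$ is assumed to be simple. The first lemma is a variant of an observation of~\cite[Sect.~3.4]{BGPPST}.

\begin{lemma}\label{lem:inside}
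Every connected subset $U$ of a saturated set $M$ is saturated.
\end{lemma}

\begin{proof}
We use induction on $|M\ssm U|$. If there is $v\in M\ssm U$, then $N_M(v)=M-v$. By Lemma~\ref{lem:local}, the component of $M-v$ containing $U$ is saturated, and we replace $M$ by this component.
\end{proof}

\begin{lemma}\label{lem:nec2}
Condition (ii) holds.
\end{lemma}

\begin{proof}
The set $I\cup J$ is connected and avoids $v$, so it lies in a component $C$ of $V-v$. It is thus a connected subset of $N(v)\cap C$, which is saturated by Lemma~\ref{lem:local}. Apply Lemma~\ref{lem:inside}.
\end{proof}

\begin{lemma}\label{lem:nec1}
The graph $G$ is chordal, and Condition (i) holds.
\end{lemma}

\begin{proof}
Suppose that $v,p_0,\dots,p_k$ is an induced cycle of $G$, with $k\ge2$. Each edge $p_tp_{t+1}$ has an end outside $N(v)$, so it is an edge of $G_{V-v}$. Hence $p_0$ and $p_k$ are neighbors of $v$ in the same component of $V-v$. By Lemma~\ref{lem:local} they are adjacent, a contradiction. So $G$ is chordal.

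Let $x,y$ be distinct nodes of a minimal separator $X$. They are adjacent since $G$ is chordal. Choose a hyperedge $E\supseteq\{x,y\}$ with $|E\ssm X|$ minimal, and suppose that there is $u\in E\ssm X$.
Let $D$ be a full side of $X$ not containing $u$, and put $W:=X\cup D\cup E$.
The connected set $X\cup D$ lies in a component $C$ of $W-u$.
The set $M:=N_W(u)\cap C$ contains $x$ and $y$, and is saturated by Lemma~\ref{lem:local}.
As $u$ has no neighbor in $D$, we have $M\subseteq (X\cup E)-u$.
A hyperedge $E'$ with $\{x,y\}\subseteq E'\subseteq M$ then contradicts the choice of $E$. Thus $E\subseteq X$, and $X$ is saturated.
\end{proof}

\subsection{Sufficiency}\label{subsec:sufficiency}

In the next three lemmas, $\HH$ is assumed to satisfy (i) and (ii).

\begin{lemma}\label{lem:suf1}
For any node $v$, every connected subset $U$ of $N(v)$ is saturated.
\end{lemma}

\begin{proof}
Let $ac$ and $cb$ be edges of $G_U$ with $a\ne b$, coming from hyperedges $I,J\subseteq U$. By (ii), $I\cup J$ is saturated, so $ab$ is an edge of $G_U$. A connected graph with this property is complete.
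\end{proof}

\begin{lemma}\label{lem:suf2}
For any node $v$ and any component $C$ of $V-v$, the set $N(v)\cap C$ is saturated.
\end{lemma}

\begin{proof}
Let $a\in N(v)\cap C$, and let $B$ be the component of $N(v)$ containing $a$. Then $B\subseteq N(v)\cap C$. By Lemma~\ref{lem:suf1}, it is enough to prove equality.

Consider a side $D$ of $N(v)\cup\{v\}$. The set $N(D)$ is contained in $N(v)$. It is a minimal separator, since $D$ and the side of $N(D)$ containing $v$ are distinct and full.
By (i) it is saturated, so $N(D)\subseteq B$ as soon as $N(D)$ meets $B$.
Let $B'$ be the union of $B$ and of all the sides $D$ for which $N(D)$ meets $B$.

We claim that any hyperedge $H$ which avoids $v$ and meets $B'$ is contained in $B'$.
If $H\subseteq N(v)$, then $H$ meets $B$, so $H\subseteq B$.
Otherwise, $H\subseteq D\cup N(D)$ for some side $D$. As $H$ meets $B'$, the set $N(D)$ meets $B$, so $D\cup N(D)\subseteq B'$.
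The claim gives $C\subseteq B'$, whence $N(v)\cap C\subseteq N(v)\cap B'=B$.
\end{proof}

\begin{lemma}\label{lem:suf3}
A connected set $U$ which meets two full sides $D_1,D_2$ of a set $X$ contains $X$.
\end{lemma}

\begin{proof}
Suppose that there is $v\in X\ssm U$. Then $U$ lies in a component $C$ of $V-v$.
For $t=1,2$, start at a node of $U\cap D_t$ and follow a path of $G$ inside $D_t$ until first reaching a neighbor $a_t$ of $v$. This is possible because $D_t$ is full.
Each edge of this path has an end outside $N(v)$, so it is an edge of $G_{V-v}$.
Thus $a_1,a_2\in N(v)\cap C$, and they are adjacent by Lemma~\ref{lem:suf2}. This is impossible, as they lie in different sides of $X$.
\end{proof}

We need one remark on amalgams. Take $W\supseteq X$ and put $W_t:=W\cap V_t$. Then
\begin{equation}\label{eq:sum}
G_W=G_{W_1}\cup G_{W_2},\quad\text{and } G_{W_t}\text{ is the subgraph of } G_W \text{ induced by } W_t .
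\end{equation}
Indeed, if two nodes of $W_1$ lie in a hyperedge not contained in $V_1$, then both belong to $X$, and they are adjacent in $G_X$. The case of $W_2$ is symmetric.

\begin{proof}[Proof of (2)$\Rightarrow$(3) in Theorem~\ref{thm:main}]
We use induction on $n$.
Suppose that $G$ is complete. Then $V$ is saturated. Every other connected set lies in some $N(v)$, so it is saturated by Lemma~\ref{lem:suf1}. Hence $\overline\HH$ is a building set.

Otherwise, let $X$ be inclusion minimal among the sets with at least two sides. It may be empty.
Each side $D$ of $X$ is full, since $N(D)\subseteq X$ also has at least two sides. So $X$ is a minimal separator, and is saturated by (i).
Fix a side $D$, and put $V_1:=X\cup D$ and $V_2:=V\ssm D$.
Every hyperedge lies in $V_1$ or in $V_2$. A connected set lying in neither meets $D$ and another side, so it contains $X$ by Lemma~\ref{lem:suf3}. Thus $\HH$ is the amalgam of $\HH[V_1]$ and $\HH[V_2]$.

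It remains to check (i) and (ii) for $\HH[V_t]$. Condition (ii) is clearly inherited.
Let $Y$ be a minimal separator of $G_{V_t}$. By~\eqref{eq:sum}, and since $X$ is a clique, any path of $G$ which avoids $Y$ and has both ends in $V_t$ can be shortened to a path of $G_{V_t}$ avoiding $Y$.
So distinct full sides of $Y$ in $G_{V_t}$ lie in distinct full sides of $Y$ in $G$. Hence $Y$ is a minimal separator of $G$, and is saturated.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1) in Theorem~\ref{thm:main}]
By Corollary~\ref{coro:local}, it is enough to show that if $\HH$ is the amalgam of $\HH[V_1]$ and $\HH[V_2]$ and both satisfy the criterion of Lemma~\ref{lem:local}, then so does $\HH$.

Consider $W,v,C$ with $N_W(v)\cap C\neq\varnothing$. Replacing $W$ by its component containing $v$, we can assume that $W$ is connected.
If $W\subseteq V_1$ or $W\subseteq V_2$, we are done. Otherwise $X\subseteq W$, and we use~\eqref{eq:sum}.
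\begin{itemize}
\item Suppose that $v\in X$. The connected set $C$ does not contain $X$, so it lies in $V_1$, say. It is then a component of $W_1-v$, and $N_W(v)\cap C=N_{W_1}(v)\cap C$ is saturated.
\item Suppose that $v\notin X$, say $v\in V_1$. Then $N_W(v)=N_{W_1}(v)$. The graph $G_{W-v}$ is the union of $G_{W_1-v}$ and $G_{W_2}$, which overlap in the clique $X$. So $C\cap V_1$ is a component of $W_1-v$, and $N_W(v)\cap C=N_{W_1}(v)\cap(C\cap V_1)$ is saturated.\qedhere
\end{itemize}
\end{proof}

\subsection{Non-simple faces}

For $U\subseteq W\subseteq V$, let $\HH[W]|_U$ be the hypergraph on $U$ formed by the non-empty sets $H\cap U$ with $H\in\HH[W]$. We call it a \defn{minor} of $\HH$.
Take a functional which is constant on $U$, and takes pairwise distinct values elsewhere, smaller on $V\ssm W$ and larger on $W\ssm U$.
It is minimized on a face of $\simplex_\HH$ which is a translate of the sum of the $\simplex_{H\cap U}$, over the $H\in\HH[W]$ meeting $U$.
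Repeating a summand does not change the normal fan, so the polytope of any minor is combinatorially equivalent to a face of $\simplex_\HH$.

\begin{theorem}\label{thm:faces}
The polytope $\simplex_\HH$ is not simple if and only if one of its faces is a non-simple $3$-polytope, or is combinatorially equivalent to the graphical zonotope of a cycle of length at least~$5$.
\end{theorem}

\begin{proof}
Faces of simple polytopes are simple, and zonotopes of cycles of length at least $4$ are not (Example~\ref{exm:main}). This gives one direction.

Suppose now that $\simplex_\HH$ is not simple. Polytopes of dimension at most $2$ are simple, so it is enough to find a minor which is a cycle of length at least $4$, or which has four nodes and violates Lemma~\ref{lem:local}.
After replacing $\HH$ by some $\HH[W]$, there are a node $v$ and a component $C$ of $V-v$ such that $M:=N(v)\cap C$ is not saturated. We distinguish two cases.

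Assume first that two nodes of $M$ are not adjacent in $G_{V-v}$. Choose such a pair at minimal distance $k\ge2$ in $G_{V-v}$, and a shortest path $p_0,\dots,p_k$ between them.
\begin{itemize}
\item If $k=2$, let $U:=\{v,p_0,p_1,p_2\}$. In the minor $\HH|_U$, the nodes $p_0$ and $p_2$ are neighbors of $v$, the set $U-v$ is connected, and no hyperedge avoiding $v$ contains both $p_0$ and $p_2$. This violates Lemma~\ref{lem:local}.
\item If $k\ge3$, no inner node $p_t$ lies in $N(v)$, as otherwise $(p_0,p_t)$ or $(p_t,p_k)$ would be a closer such pair. So the only possible chord of the path in $G$ is $p_0p_k$. Hence $G$ induces a cycle of length at least $4$ on $U=\{p_0,\dots,p_k\}$ or on $U=\{v,p_0,\dots,p_k\}$. Hyperedges are cliques of $G$, so $\HH|_U$ is this cycle.
\end{itemize}

Assume now that the nodes of $M$ are pairwise adjacent in $G_{V-v}$. Take $a,b\in M$ lying in no common hyperedge contained in $M$.
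Among the hyperedges which contain $a,b$ and avoid $v$, choose $E$ with $|E\ssm N(v)|$ minimal. Since $E\subseteq C$ and $E\not\subseteq M$, there is $u\in E\ssm N(v)$.
Put $W:=\{v\}\cup N(v)\cup E$ and $U:=\{v,a,b,u\}$.
By minimality, every hyperedge of $\HH[W]$ which contains $a,b$ and avoids $v$ also contains $u$.
So $\{a,b,u\}$ is a hyperedge of $\HH[W]|_U$, but $\{a,b\}$ is not.
All hyperedges containing $v$ lie in $W$, so the neighbors of $v$ in this minor are exactly $a$ and $b$. This violates Lemma~\ref{lem:local}.
\end{proof}

\subsection{Interval hypergraphs}\label{subsec:intervals}

Let $\II$ be a hypergraph of intervals of $[n]$, with maximal hyperedges $B_1,\dots,B_k$ from left to right.

\begin{corollary}\label{coro:intervals}
The polytope $\simplex_\II$ is simple if and only if
\begin{enumerate}[(a)]
\item $I\cup J\in\II$ whenever $I,J\in\II$ intersect and lie in a common hyperedge, and
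\item each $B_t\cap B_{t+1}$ is empty or belongs to $\II$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-empty saturated set contains a hyperedge through its two extreme nodes, so $\overline\II=\II$.
An interval lies in some $N(v)$ if and only if it is strictly contained in a hyperedge, so (ii) is (a).
The $B_t$ are the maximal cliques of $G$, and in each component their order defines a clique tree. So (i) is (b).
\end{proof}

\begin{remark}
The criterion of~\cite[Thm.~3.1]{BGPPST} consists of (a) and of the following condition (b$'$): for $I,J\in\II$ with $|I\cap J|\ge2$ and $I\cup J\notin\II$, some $K\in\II$ contains $I\cap J$ but contains neither $I$ nor $J$.
Given (a), the conditions (b) and (b$'$) are equivalent.
To get (b$'$) from (b), note that no hyperedge contains $I\cup J$, and take $K=B_t\cap B_{t+1}$, where $B_t$ is the last maximal hyperedge containing $\min(I\cup J)$.
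To get (b) from (b$'$), let $X=B_t\cap B_{t+1}$ with $|X|\ge2$. No hyperedge extends $X$ in both directions. Applying (b$'$) to the shortest hyperedges extending $X$ to the left and to the right forces $K=X$.
\end{remark}

\begin{corollary}
Let $S_n$ count the interval hypergraphs on $[n]$ with a simple polytope, and $N_n$ the interval building sets on $[n]$. Then $N_n\le S_n\le 4^nN_n$, and $\log S_n=2n\log n+O(n)$.
\end{corollary}

\begin{proof}
If $\simplex_\II$ is simple, Lemma~\ref{lem:inside} shows that $\II$ consists of the non-empty connected sets contained in some $B_t$.
The non-empty connected sets form an interval building set, and the $B_t$ are determined by their set of left ends and their set of right ends. This gives the upper bound.
The lower bound is clear, and $\log N_n=2n\log n+O(n)$ by~\cite[Sect.~3.3]{BGPPST}.
\end{proof}

\section{Recognizing simple polytopes}

In this section we prove Theorem~\ref{thmC}. Singletons are counted among the $m$ hyperedges, so $m\ge n$.

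\subsection{Hypergraphic polytopes}

\begin{proposition}\label{prop:algo}
One can decide in time $O(m^3n^2)$ whether $\simplex_\HH$ is simple. If it is not, one can find a non-simple vertex in polynomial time.
\end{proposition}

\begin{proof}
Any graph $G_W$ can be computed in time $O(mn^2)$, and this decides whether $W$ is saturated.
Compute $G$, and reject if it is not chordal (Lemma~\ref{lem:nec1}).
Otherwise, clique trees of its components give its fewer than $n$ non-empty minimal separators, and we test (i).
To test (ii), we consider each of the $O(m^2)$ pairs of intersecting hyperedges, look for a common neighbor of their union, and test whether this union is saturated.

If $\simplex_\HH$ is not simple, delete nodes one at a time as long as the polytope stays non-simple. We reach a set $W$ such that $\simplex_{\HH[W]}$ is not simple but all the $\simplex_{\HH[W-w]}$ are.
The criterion of Lemma~\ref{lem:local} then fails for this very set $W$. We find $v$ and $C$ by inspection, and the proof of Lemma~\ref{lem:local} gives the order $\sigma$ of a non-simple vertex.
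\end{proof}

\subsection{Allowing negative simplices}

We use the NP-completeness of \defn{monotone 3-SAT}: deciding the satisfiability of a set of clauses, each made of at most three literals which are all positive or all negative~\cite{Gold}, \cite[LO2]{GJ}.

\begin{proposition}\label{prop:hard}
Given hypergraphs $\HH$ and $\KK$ on $V$, it is coNP-complete to decide whether $\simplex_\HH+(-\simplex_\KK)$ is simple, even if all hyperedges have at most five nodes.
\end{proposition}

\begin{proof}
The vertex poset $\less_\sigma$ of this polytope is generated by the relations placing the first node of each $H\in\HH$ below all of $H$, and the last node of each $K\in\KK$ above all of $K$.
An order $\sigma$ thus certifies non-simplicity, and the problem is in coNP.

Consider an instance of monotone 3-SAT on a set $Z$ of variables, and identify each clause with its set of variables. Let $V:=Z\sqcup\{a,b,s,t\}$.
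Let $\HH$ consist of all pairs of nodes except $\{a,b\}$, and of the sets $\{a,b\}\cup P$ for the positive clauses $P$. Let $\KK$ consist of the sets $\{a,b\}\cup Q$ for the negative clauses $Q$.

Two consecutive nodes of an order $\sigma$ are comparable in $\less_\sigma$, unless perhaps they are $a$ and $b$.
Suppose that $a$ and $b$ are consecutive, and let $T$ be the set of variables preceding them.
They are comparable if and only if they form a generating relation, that is, if and only if $P\cap T=\varnothing$ for some positive clause $P$, or $Q\subseteq T$ for some negative clause $Q$.
This says exactly that the assignment whose true variables are those of $T$ violates a clause.

If the instance is not satisfiable, all vertex posets are therefore chains, and the polytope is simple.
If $T$ is a satisfying assignment, take the order $s,T,a,b,Z\ssm T,t$. Then $a$ and $b$ are incomparable, and both lie between $s$ and $t$. The Hasse diagram has a cycle, and the polytope is not simple.
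\end{proof}

\section{Truncations and Gal's conjecture}

Call $\HH$ \defn{binary} if every saturated set with at least two nodes is the disjoint union of two non-empty saturated sets. The following statement contains Theorem~\ref{thmD}. For nestohedra, it is due to Feichtner and M\"uller~\cite{FM} and to Volodin~\cite{Vol}.

\begin{theorem}\label{thm:trunc}
Suppose that $\simplex_\HH$ is simple. Up to combinatorial equivalence, it arises from a product of simplices by successive face truncations. Moreover, the following are equivalent:
\begin{enumerate}[(a)]
\item $\simplex_\HH$ is flag,
\item $\HH$ is binary,
\item $\simplex_\HH$ is a $2$-truncated cube.
\end{enumerate}
In this case, the $\gamma$-vector of $\simplex_\HH$ is non-negative.
\end{theorem}

We use two published results. First, $2$-truncated cubes are flag and have non-negative $\gamma$-vectors~\cite[Sect.~4]{Vol}.
Second, let $\BB$ be a building set containing its ground set $J$. The facets of $\simplex_\BB$ correspond to the members of $\BB\ssm\{J\}$. A family of facets has a common point if and only if the corresponding sets are pairwise nested or disjoint, and no union of two or more pairwise disjoint ones belongs to $\BB$~\cite[Thm.~7.4]{Pos}.

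\subsection{Adding one hyperedge}

For $\varnothing\ne J\subseteq V$, put $\mu_J(x):=\min_{j\in J}x_j$. The next lemma follows from~\cite{PPP}, and we include the argument.

\begin{lemma}\label{lem:facets}
If $\simplex_\HH$ is simple and $G$ has $c$ components, then $\simplex_\HH$ has $|\overline\HH|-c$ facets.
\end{lemma}

\begin{proof}
Let $L$ be the space of functions which are linear on each inner normal cone of $\simplex_\HH$. The normal fan is simplicial with a lineality space of dimension $c$, so $\dim L$ is $c$ plus the number of facets.

A function which is linear on each braid cone is determined by its values at the indicator vectors of the non-empty subsets of $V$. It is thus uniquely of the form $f=\sum_Jy_J\mu_J$.
Consider two orders which differ by exchanging two consecutive nodes $a,b$, and let $W$ be the final segment beginning with these two nodes.
The two orders give the same vertex if and only if $a$ and $b$ are not adjacent in $G_W$. The function $f$ is given by the same linear form on both cones if and only if $\sum_{\{a,b\}\subseteq J\subseteq W}y_J=0$.
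Non-adjacency of $a$ and $b$ in $G_W$ persists when $W$ shrinks. By induction on $|W|$, we get that $f\in L$ if and only if $y_W=0$ for all non-saturated $W$. Hence $\dim L=|\overline\HH|$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\HH'\subsetneq\HH''=\HH'\cup\{K\}$ be saturated hypergraphs with the same graph and with simple polytopes. Then $\simplex_{\HH''}$ is combinatorially equivalent to a truncation of $\simplex_{\HH'}$ at a face. If $K$ is the disjoint union of two hyperedges $K_1,K_2\in\HH'$, this face has codimension~$2$.
\end{lemma}

\begin{proof}
We work modulo the common lineality space. The fan of $\simplex_{\HH''}$ refines that of $\simplex_{\HH'}$, both are simplicial, and there is exactly one new ray by Lemma~\ref{lem:facets}.
This ray lies in the relative interior of an old cone $\tau$, of some dimension $d\ge2$.
Old maximal cones not containing $\tau$ are not subdivided. In an old maximal cone containing $\tau$, each new maximal cone must be obtained by replacing one ray of $\tau$ by the new ray, and all $d$ of these are needed.
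So the refinement is the stellar subdivision at $\tau$, which is dual to truncating a face of codimension $d$.

If $K=K_1\sqcup K_2$, then $\mu_K=\min(\mu_{K_1},\mu_{K_2})$, where $\mu_{K_1}$ and $\mu_{K_2}$ are linear on the old cones. Each old cone is thus cut into at most two pieces, and $d=2$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $K_1,\dots,K_k\in\HH$ lie in distinct components of $G$, and let $K$ be their union. Then $\simplex_\HH+\simplex_K$ is combinatorially equivalent to the product of $\simplex_\HH$ and a $(k-1)$-simplex.
\end{lemma}

\begin{proof}
For a functional $x$, let $F_x$ be the face of $\simplex_\HH$ minimizing $x$, and let $T_x:=\{t\mid\mu_{K_t}(x)=\mu_K(x)\}$.
The face $F_x$ determines the minimizing face of each summand $\simplex_{K_t}$, and the minimizing face of $\simplex_K$ is the convex hull of those with $t\in T_x$.
So the faces of $\simplex_\HH+\simplex_K$ correspond to the pairs $(F_x,T_x)$, ordered componentwise.
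Adding a constant to $x$ on a component of $G$ does not change $F_x$, so every pair of a non-empty face and a non-empty subset of $[k]$ occurs.
\end{proof}

The last lemma is a form of the arguments of~\cite{FM,Vol}.

\begin{lemma}\label{lem:chain}
If $\BB'\subsetneq\BB$ are building sets on the same nodes, there is $K\in\BB\ssm\BB'$ such that $\BB'\cup\{K\}$ is a building set. If $\BB$ is binary, then $K$ can be chosen to be the disjoint union of two members of $\BB'$.
\end{lemma}

\begin{proof}
For the first claim, take $K$ inclusion maximal in $\BB\ssm\BB'$.
If $\BB$ is binary, any minimal member of $\BB\ssm\BB'$ is the disjoint union of two members of $\BB'$. Take $K=K_1\sqcup K_2$ maximal among the members of $\BB\ssm\BB'$ with this property.
Let $T\in\BB'$ meet $K$, say in $K_1$. Then $T\cup K\in\BB$ is the union of $T\cup K_1\in\BB'$ and $K_2\in\BB'$.
If these two sets intersect, then $T\cup K\in\BB'$. If not, then $T\cup K\in\BB'\cup\{K\}$ by maximality.
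\end{proof}

\subsection{Proof of Theorem~\ref{thm:trunc}}

We can assume that $\HH$ is saturated. The implication (c)$\Rightarrow$(a) and the last sentence are the results of~\cite{Vol} recalled above.

\para{(a)$\Rightarrow$(b).}
Let $J\in\HH$ with $|J|\ge2$. By Lemma~\ref{lem:inside}, $\HH[J]$ is a building set. Its nestohedron is combinatorially a face of $\simplex_\HH$, so it is flag.
Partition $J$ into $k\ge2$ hyperedges with $k$ minimal. Then no union of between $2$ and $k-1$ parts is a hyperedge. If $k\ge3$, the parts give pairwise intersecting facets of $\simplex_{\HH[J]}$ without a common point. So $k=2$.

\para{The first assertion.}
We use induction on $n$. Truncating $P$ at $F$ and multiplying by $Q$ is the same as truncating $P\times Q$ at $F\times Q$. Hence the truncated products of simplices are closed under products, and so are the $2$-truncated cubes.

If $G$ has no edge, then $\simplex_\HH$ is a point. Otherwise, take a component of the chordal graph $G$ with an edge.
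If it is a clique, let $B$ be this clique and $X$ a singleton in $B$.
If not, let $B$ be a leaf of a clique tree of this component, and $X$ its intersection with the adjacent clique, which is a minimal separator.
In both cases $X\in\HH$, the set $R:=B\ssm X$ is not empty, and $N(r)=B-r$ for all $r\in R$.
So all hyperedges meeting $R$ lie in $B$. It follows that $B$ is saturated, and $\BB:=\HH[B]$ is a building set by Lemma~\ref{lem:inside}.

Let $\BB'$ be any building set on $B$ with $\HH[X]\cup\{B\}\subseteq\BB'\subseteq\BB$, and put
\[
\HH(\BB'):=\HH[V\ssm R]\cup\BB' .
\]
This hypergraph has graph $G$, its restriction to $B$ is $\BB'$, and $\HH(\BB)=\HH$. We claim that it is saturated and that its polytope is simple.
\begin{itemize}
\item A non-empty saturated set of $\HH(\BB')$ belongs to $\HH$. Either it avoids $R$ and belongs to $\HH[V\ssm R]$, or it is a connected set of the building set $\BB'$ and belongs to $\BB'$.
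\item The neighborhood of a node of $R$ is a clique, so minimal separators avoid $R$. The non-empty ones thus belong to $\HH[V\ssm R]$, which gives (i).
\item Let $I,J\in\HH(\BB')$ intersect and lie in some $N(v)$. Then $I\cup J\in\HH$. Either $I\cup J$ avoids $R$ and belongs to $\HH[V\ssm R]$, or $I\cup J\subseteq B$ and then $I\cup J\in\BB'$. This gives (ii).
\end{itemize}
The claim follows from Theorem~\ref{thm:main}. By Lemmas~\ref{lem:chain} and~\ref{lem:step}, $\simplex_\HH$ arises from $\simplex_{\HH(\BB')}$ by successive truncations, which can be taken of codimension $2$ if $\HH$ is binary.

Now let $\BB'$ consist of $\HH[X]$, the singletons of $R$, and $B$. By Lemma~\ref{lem:product}, $\simplex_{\HH(\BB')}$ is combinatorially the product of $\simplex_{\HH[V\ssm R]}$ and a simplex. The induction hypothesis applies to $\HH[V\ssm R]$ by Corollary~\ref{coro:local}, and the first assertion follows.

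\para{(b)$\Rightarrow$(c).}
We use the same induction with another choice of $\BB'$.
Take a maximal chain $X=X_0\subsetneq\dots\subsetneq X_k=B$ in $\BB$. We claim that $A_t:=X_t\ssm X_{t-1}$ belongs to $\BB$.
Let $A\in\BB$ be minimal with $A\cup X_{t-1}=X_t$, and suppose that $A$ meets $X_{t-1}$.
Write $A=A'\sqcup A''$ with $A',A''\in\BB$ and $A'$ meeting $X_{t-1}$. Then $A'\cup X_{t-1}\in\BB$, so this set is $X_t$ or $X_{t-1}$.
Accordingly, $A'$ or $A''$ contradicts the minimality of $A$. So $A=A_t$, as claimed.

Take the building set $\BB':=\HH[X]\cup\HH[A_1]\cup\dots\cup\HH[A_k]\cup\{X_1,\dots,X_k\}$.
Adding $X_1,\dots,X_k$ one at a time, Lemma~\ref{lem:product} shows that $\simplex_{\HH(\BB')}$ is combinatorially equivalent to
\[
\simplex_{\HH[V\ssm R]}\times\simplex_{\HH[A_1]}\times\dots\times\simplex_{\HH[A_k]}\times[0,1]^k .
\]
All these restrictions are binary, have simple polytopes, and have fewer than $n$ nodes. By induction, $\simplex_{\HH(\BB')}$ is a $2$-truncated cube, and therefore so is $\simplex_\HH$. \qed

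\section{Rooted vertex posets}\label{sec:rooted}

A poset is a \defn{rooted forest} if each component of its Hasse diagram is a tree with a unique minimal element. The vertex posets of a nestohedron are rooted forests~\cite[Prop.~7.8]{Pos}. The converse also holds.

\begin{proposition}
A deformed permutahedron $P$ whose vertex posets are all rooted forests has the normal fan of a nestohedron.
\end{proposition}

\begin{proof}
Let $W\subseteq V$, and let $\sigma$ be an order with final segment $W$. The vertex of $\sigma$ lies on the face $F$ of $P$ minimizing the sum of the coordinates in $W$.
The edges of $F$ at this vertex are given by the cover relations of $\less_\sigma$ inside $W$ or inside $V\ssm W$, and they span the direction space of $F$.
Hence the components of the Hasse diagram of $\less_\sigma$ on $W$ do not depend on $\sigma$. Call them the \defn{pieces} of $W$, and let $\BB$ be the set of all $W$ with exactly one piece.

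A piece of $W$ is an upper set of $\less_\sigma$, so it is a final segment of some linear extension of $\less_\sigma$. It therefore belongs to $\BB$.
Conversely, any $A\in\BB$ contained in $W$ lies in a single piece of $W$, as one sees by choosing $\sigma$ with both $A$ and $W$ as final segments.
So the pieces of $W$ are the maximal members of $\BB$ contained in $W$. Taking for $W$ the union of two intersecting members of $\BB$ shows that $\BB$ is a building set.

Finally, fix an order $\sigma$, a node $v$, and the final segment $W$ starting at $v$. The piece of $W$ containing $v$ is a connected upper set of a rooted forest, and $v$ is minimal in it. It is thus the principal upper set of $v$ in $\less_\sigma$.
It is also the largest member of $\BB[W]$ containing $v$, which is the principal upper set of $v$ in the vertex poset of $\simplex_\BB$ for $\sigma$. So $P$ and $\simplex_\BB$ have the same normal cones.
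\end{proof}

\begin{thebibliography}{BGPPST}

\bibitem[BBM]{BBM} C.~Benedetti, N.~Bergeron and J.~Machacek. Hypergraphic polytopes: combinatorial properties and antipode. \emph{J. Comb.} 10(3):515--544, 2019.

\bibitem[BGPPST]{BGPPST} J.~Bastidas, F.~G\'elinas, V.~Pilaud, G.~Poullot, A.~Sack and E.~Tzanaki. Interval hypergraphic polytopes (or deformed associahedra), Tamari interval posets, and weeping willows. arXiv:2606.18376, 2026.

\bibitem[BP]{BP} J.~R.~S.~Blair and B.~Peyton. An introduction to chordal graphs and clique trees. In \emph{Graph Theory and Sparse Matrix Computation}, IMA Vol. Math. Appl. 56, pages 1--29. Springer, 1993.

\bibitem[CF]{CF} V.~Calvo Cortes and H.~Frost. Dyck paths, configuration spaces and polytopes for linear Nakayama algebras. arXiv:2602.04571, 2026.

\bibitem[Dir]{Dirac} G.~A.~Dirac. On rigid circuit graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 25:71--76, 1961.

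\bibitem[FM]{FM} E.~M.~Feichtner and I.~M\"uller. On the topology of nested set complexes. \emph{Proc. Amer. Math. Soc.} 133(4):999--1006, 2005.

\bibitem[FS]{FS} E.~M.~Feichtner and B.~Sturmfels. Matroid polytopes, nested sets and Bergman fans. \emph{Port. Math.} 62(4):437--468, 2005.

\bibitem[FW]{FW} E.~Faber and D.~B.~Westra. Blowups in tame monomial ideals. arXiv:0905.4511, 2009.

\bibitem[Gal]{Gal} \'S.~R.~Gal. Real root conjecture fails for five- and higher-dimensional spheres. \emph{Discrete Comput. Geom.} 34:269--284, 2005.

\bibitem[GJ]{GJ} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[Gol]{Gold} E.~M.~Gold. Complexity of automaton identification from given data. \emph{Inform. and Control} 37(3):302--320, 1978.

\bibitem[Kim]{Kim} S.~Kim. Shellable complexes and topology of diagonal arrangements. \emph{Discrete Comput. Geom.} 40(2):190--213, 2008.

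\bibitem[Pos]{Pos} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.} 2009(6):1026--1106.

\bibitem[PPP]{PPP} A.~Padrol, V.~Pilaud and G.~Poullot. Deformation cones of hypergraphic polytopes. \emph{S\'em. Lothar. Combin.} 86B, Art.~72, 2022.

\bibitem[PRW]{PRW} A.~Postnikov, V.~Reiner and L.~Williams. Faces of generalized permutohedra. \emph{Doc. Math.} 13:207--273, 2008.

\bibitem[Vol]{Vol} V.~Volodin. Cubical realizations of flag nestohedra and Gal's conjecture. arXiv:0912.5478, 2009.

\end{thebibliography}

\end{document}
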